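# A short proof of the stability of the circle under curve diffusion flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Along every curve diffusion flow of closed plane curves, the quantity $\big(\int k^2ds\big)^{-1}-\frac98L$ is nondecreasing. We use this to give a short proof of Wheeler's theorem that curves with small oscillation of curvature flow for all time and converge exponentially to a round circle. The only PDE result we quote is short-time existence and uniqueness. The proof also removes Wheeler's isoperimetric hypothesis, raises his threshold from about $0.053$ to $3$, and covers some curves with arbitrarily large oscillation of curvature.

## 1. Introduction

Let $\gamma:\mathbb S^1\to\mathbb R^2=\mathbb C$ be a smooth immersion with parameter $x$ and arclength $s$. Its unit normal is $\nu=i\gamma_s$, and its curvature $k$ is defined by $\gamma_{ss}=k\nu$. Write $\|\cdot\|$ for the norm of $L^2(ds)$, and set

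$$
L=\int ds,\qquad A=-\frac12\int\langle\gamma,\nu\rangle\,ds,\qquad E=\|k\|^2,\qquad K_{\rm osc}=L\|k-\bar k\|^2,
$$

where $\bar k$ is the mean of $k$. The curve has *turning number one* if $\int k\,ds=2\pi$. In that case $\bar k=2\pi/L$ and $K_{\rm osc}=LE-4\pi^2$.

The curve diffusion flow is

$$
\gamma_t=-k_{ss}\,\nu. \tag{CD}
$$

Adding a tangential velocity only reparametrises the solution. A prime denotes $d/dt$, and a subscript $0$ denotes an initial value. We use the following standard fact (see [DKS, EMS, HP]).

> **Short-time existence.** Every smooth closed immersed curve $\gamma_0$ is the initial value of a unique smooth solution of (CD) on a maximal interval $[0,T)$, where $0<T\le\infty$.

### Previous results

Perturbative stability of the circle goes back to Elliott and Garcke [EG] and to Escher, Mayer and Simonett [EMS]; see also Chou [C]. Wheeler found an explicit geometric condition.

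> **Wheeler's theorem** [W1, Theorem 1.1 and Remark 1.2]. Let $\gamma_0$ be a smooth closed immersed curve with turning number one and $A_0>0$. Suppose that
> $$K_{\rm osc}(\gamma_0)<K^*,\qquad \frac{L_0^2}{4\pi A_0}<\exp\Big(\frac{K^*}{8\pi^2}\Big),$$
> where $K^*=\frac{2\pi}3\big(\sqrt{1+3\pi}-\sqrt{3\pi}\big)^2\approx0.053$. Then $T=\infty$, and the flow converges exponentially fast to a round circle of radius $\sqrt{A_0/\pi}$.

I know of two approaches to results of this kind.

1. Wheeler [W1] expands the evolution of $K_{\rm osc}$ in powers of $k-\bar k$. This gives an estimate valid while $K_{\rm osc}$ is small, which he closes by a continuity argument. He then uses the blow-up criterion and interpolation estimates of Dziuk, Kuwert and Schätzle [DKS], along with separate estimates for $k_s$ and $k_{ss}$. The proof of the exponential rate is completed in [W2], which treats all global solutions. Miura and Okabe [MO] extend the method of [W1] to symmetric multiply winding curves.

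2. Miura and Wheeler [MW, Theorem 1.3] treat a family of flows containing (CD). For (CD) with turning number one, they show that $K_{\rm osc}(\gamma_0)\le\varepsilon$ alone gives convergence, and that $K_{\rm osc}$ is then monotone. Their statement does not specify $\varepsilon$. They pass to a length-normalised flow, use a spectral gap away from the scaling and translation modes, apply the estimates of [DKS], and transfer the result back.

### What is new

**Proposition 1.** *Along every smooth solution of* (CD) *consisting of closed immersed curves,*

$$\frac1E-\frac98L\quad\text{is nondecreasing.}$$

**Theorem 2.** *Let $\gamma_0$ be a smooth closed immersed curve with turning number one, $A_0>0$, and*

$$E_0\big(L_0-\sqrt{4\pi A_0}\big)<\frac89. \tag{1}$$

*Then $T=\infty$. Moreover, there is a smooth regular parametrisation $\gamma_\infty$ of a once-covered round circle of radius $\sqrt{A_0/\pi}$ such that, for every $j\ge0$,*

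$$\|\gamma(\cdot,t)-\gamma_\infty\|_{C^j(\mathbb S^1)}\le C(j,\gamma_0)\,e^{-\lambda t/2},\qquad \lambda=(2\pi/L_0)^4.$$

**Corollary 3.** *The conclusion of Theorem 2 holds whenever $\gamma_0$ has turning number one and $K_{\rm osc}(\gamma_0)\le3$. In particular, Wheeler's theorem holds with $K^*=3$, and its hypotheses on the area and the isoperimetric ratio can be dropped.*

To my knowledge, the monotone quantity, the criterion (1) and the threshold $3$ are new. The proof is simpler than the earlier ones in three ways.

- Proposition 1 needs no smallness and takes a few lines. It replaces the expansion about the circle, the continuity argument, and the spectral analysis of the normalised flow.
- One estimate gives exponential decay of every derivative of $k$ directly. There is no preliminary stage of uniform derivative bounds or qualitative convergence.
- Global existence and convergence then follow from the same integration in time. We quote neither a blow-up criterion nor the Gagliardo–Nirenberg inequalities.

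Several ideas are borrowed. Paying for the growth of curvature with the loss of length comes from [W1], and using the decay of the isoperimetric deficit comes from [W2]. The derivative counting in Step 2 below is an elementary form of that in [DKS]. Proposition 1 is analogous to Leray's argument [L] for Navier–Stokes flows with a small product of energy and enstrophy.

## 2. Preliminaries

### Evolution equations

Write $\gamma_x=ge^{i\theta}$ with $g>0$, so that $\partial_x=g\,\partial_s$, $k=\theta_s$ and $\nu_s=ik\nu$. Differentiating (CD) in $x$ gives $(\log g)_t+i\theta_t=kk_{ss}-ik_{sss}$. Hence

$$
(\log g)_t=kk_{ss},\qquad \partial_t\partial_s=\partial_s\partial_t-kk_{ss}\partial_s,\qquad k_t=-k_{ssss}-k^2k_{ss}. \tag{2}
$$

Since $ds=g\,dx$, integration by parts gives

$$
A'=\int k_{ss}\,ds=0,\qquad L'=-\|k_s\|^2,\qquad E'=-2\|k_{ss}\|^2+3\int k^2k_s^2\,ds. \tag{3}
$$

The turning number is constant in time, by continuity.

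### Inequalities on a fixed curve

If $f$ is a smooth real function of mean zero on a closed curve, then

$$
\|f\|_\infty^2\le\|f\|\,\|f_s\|. \tag{4}
$$

Indeed, integrating $(f^2)_s$ along both arcs from a zero of $f$ to a point $p$ gives $2f(p)^2\le2\int|ff_s|\,ds$.

The next lemma consists of the isoperimetric inequality and a known reverse inequality (see [NN]). Hurwitz's method [H] proves both at once.

**Lemma 4.** *Every smooth closed immersed curve with turning number one satisfies*

$$0\le1-\frac{4\pi A}{L^2}\le\frac{K_{\rm osc}}{8\pi^2}.$$

*Proof.* Scale so that $L=2\pi$, and write $\gamma=\sum_{n\in\mathbb Z}a_ne^{ins}$. Parseval's identity gives $1=\sum n^2|a_n|^2$ and $A=\pi\sum n|a_n|^2$. Also $(k-1)\nu=\gamma_{ss}-i\gamma_s$. Therefore

$$
1-\frac A\pi=\sum n(n-1)|a_n|^2,\qquad \frac{K_{\rm osc}}{4\pi^2}=\sum n^2(n-1)^2|a_n|^2.
$$

The claim follows because each integer $n(n-1)$ is either $0$ or at least $2$. $\square$

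For such a curve with $A>0$, put

$$\delta=L-\sqrt{4\pi A}.$$

Lemma 4 gives $0\le\delta/L\le1-4\pi A/L^2\le K_{\rm osc}/(8\pi^2)$. Combining this with Wirtinger's inequality and $\bar k=2\pi/L$, we obtain

$$
0\le2\bar k^4\delta\le\bar k^2\|k-\bar k\|^2\le\|k_s\|^2. \tag{5}
$$

## 3. Proof of Proposition 1

Use (3), apply (4) to $f=k_s$, and complete the square:

$$
E'\le-2\|k_{ss}\|^2+3E\,\|k_s\|\,\|k_{ss}\|\le\frac98E^2\|k_s\|^2=-\frac98E^2L'.
$$

A closed curve has $E>0$, so dividing by $E^2$ gives $(1/E)'\ge\frac98L'$. $\square$

## 4. Proof of Theorem 2

We work on $[0,T)$. The letter $C$ denotes constants that depend only on $\gamma_0$ and the order of differentiation.

### Step 1. The energy $E$ is bounded

By (3) and Lemma 4,

$$\sqrt{4\pi A_0}\le L\le L_0,\qquad \delta'=L'=-\|k_s\|^2.$$

In particular $\lambda\le\bar k^4\le C$. Proposition 1 and hypothesis (1) give

$$
\frac1E\ge\frac1E-\frac98\delta\ge\frac1{E_0}-\frac98\delta_0>0.
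$$

Thus $E\le C$. This is the only use of (1).

### Step 2. All derivatives of $k$ decay exponentially

Write $f^{(j)}=\partial_s^jf$. Fix $m\ge1$, and put

$$y=\|k^{(m)}\|^2,\qquad u=k-\bar k.$$

We claim that there is a constant $B=B(m,\gamma_0)>0$ such that

$$
y'+\lambda y\le B\|k_s\|^2. \tag{6}
$$

By (2) and induction on $m$, the function $\partial_tk^{(m)}+k^{(m+4)}$ is a linear combination of products $k^{(a)}k^{(b)}k^{(c)}$ with $a+b+c=m+2$. The coefficients depend only on $m$. Since $\partial_t\,ds=kk^{(2)}ds$, two integrations by parts show that $y'+2\|k^{(m+2)}\|^2$ is a fixed linear combination of the integrals

$$
J_{abc}=\int k^{(a)}k^{(b)}k^{(c)}k^{(m)}\,ds,\qquad 0\le a\le b\le c,\quad a+b+c=m+2.
$$

In each of these, $1\le c\le m+2$ and $a,b\le m+1$.

Fix a time. If $u\equiv0$, both sides of (6) vanish. Otherwise all the norms $\|u^{(j)}\|$ are positive, and we define $\Lambda>0$ by

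$$\|u^{(m+2)}\|=\Lambda^{m+2}\|u\|.$$

Integration by parts gives $\|u^{(j)}\|^2\le\|u^{(j-1)}\|\,\|u^{(j+1)}\|$ for $j\ge1$. So $\log\|u^{(j)}\|$ is convex in $j$, and

$$\|u^{(j)}\|\le\Lambda^j\|u\|\qquad(0\le j\le m+2).$$

By Step 1, $\|u\|^2\le E\le C$ and $\bar k\le C$. Applying (4) to $u^{(j)}$ therefore gives

$$\|k^{(j)}\|_\infty\le C(1+\Lambda)^{j+1/2}\qquad(0\le j\le m+1).$$

Since $c,m\ge1$, we have $k^{(c)}=u^{(c)}$ and $k^{(m)}=u^{(m)}$. Hence

$$
|J_{abc}|\le\|k^{(a)}\|_\infty\|k^{(b)}\|_\infty\|u^{(c)}\|\,\|u^{(m)}\|\le C(1+\Lambda)^{2m+3}\|u\|^2.
$$

Together with $y\le\Lambda^{2m}\|u\|^2$, this yields

$$
y'+\lambda y\le\Big(-2\Lambda^{2m+4}+C(1+\Lambda)^{2m+3}\Big)\|u\|^2.
$$

The polynomial in parentheses has negative leading coefficient, so it is bounded above on $[0,\infty)$. Also $\|u\|^2\le\lambda^{-1/2}\|k_s\|^2$ by (5). This proves (6).

Now $\delta'=-\|k_s\|^2$, and $\|k_s\|^2\ge2\lambda\delta$ by (5). So (6) gives

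$$
(y+2B\delta)'\le-\lambda y-B\|k_s\|^2\le-\lambda\,(y+2B\delta).
$$

As $\delta\ge0$, we conclude that $y\le Ce^{-\lambda t}$. This holds for every $m\ge1$, so (4), applied to $u$ and its derivatives, gives

$$
\|k\|_\infty\le C,\qquad \|k^{(m)}\|_\infty\le Ce^{-\lambda t/2}\quad(m\ge1). \tag{7}
$$

### Step 3. Integration in time

By (7) and $\nu_s=ik\nu$, the two functions

$$\gamma_t=-k_{ss}\nu,\qquad(\log g)_t=kk_{ss}$$

and all their $s$-derivatives are $O(e^{-\lambda t/2})$, uniformly on $\mathbb S^1$.

The same holds for their $x$-derivatives of every order $j$, by induction. The case $j=0$ is already known. If the bound holds for all orders below $j$, then integration in time bounds $\log g$, and hence $g$, in $C^{j-1}$. The operator $\partial_x^j=(g\partial_s)^j$ is a combination of $\partial_s,\dots,\partial_s^j$ whose coefficients are polynomials in $g,\partial_xg,\dots,\partial_x^{j-1}g$. The bound therefore holds for order $j$.

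Integrating in time, we see that $\gamma$ and $\log g$ converge in every $C^j$ as $t\uparrow T$, whether or not $T$ is finite. The limit $\gamma_T$ is smooth, and it is an immersion because $\log g$ stays bounded. Moreover,

$$\|\gamma(\cdot,t)-\gamma_T\|_{C^j}\le Ce^{-\lambda t/2}.$$

If $T$ were finite, we could restart the flow from $\gamma_T$. The two solutions would join smoothly, because (CD) expresses all time derivatives through $x$-derivatives. This contradicts maximality, so $T=\infty$.

By (7), the limit $\gamma_\infty$ has constant curvature. It has turning number one and area $A_0$, so it is a once-covered circle of radius $\sqrt{A_0/\pi}$. $\square$

## 5. Proof of Corollary 3

Suppose $K_{\rm osc}(\gamma_0)\le3$. By Lemma 4,

$$\frac{4\pi A_0}{L_0^2}\ge1-\frac3{8\pi^2}>\Big(\frac{49}{50}\Big)^2.$$

Hence $A_0>0$ and $\delta_0<L_0/50$. Also $L_0E_0\le3+4\pi^2<43$. Therefore

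$$E_0\delta_0<\frac{43}{50}<\frac89,$$

and Theorem 2 applies. $\square$

**Remark.** Condition (1) allows $K_{\rm osc}$ to be arbitrarily large. Consider the polar graphs $r=1+n^{-7/4}\cos n\varphi$ as $n\to\infty$. They satisfy $A\ge\pi$ and

$$L\le\int_0^{2\pi}\Big(r+\frac{r_\varphi^2}{2r}\Big)d\varphi=2\pi+O(n^{-3/2}),$$

so $\delta=O(n^{-3/2})$. Their curvature is $k=1+n^{1/4}\cos n\varphi+o(1)$, uniformly in $\varphi$, so $E\sim\pi n^{1/2}$. Thus $K_{\rm osc}\to\infty$ while $E\delta=O(1/n)$, and Theorem 2 applies for all large $n$.
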